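# The superheating field of the three-dimensional Ginzburg–Landau functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vortex-free (Meissner) state of a three-dimensional type-II superconductor is expected to remain stable up to applied fields of order $\varepsilon^{-1}$, where $\varepsilon^{-1}$ is the Ginzburg–Landau parameter. This was known only up to $o(\varepsilon^{-1/3})$. We prove that the superheating field has exact order $\varepsilon^{-1}$. For states with $|u|^2\ge 1/2$ we prove the sharp depairing criterion: there is exactly one stable state when the limiting superfluid velocity is subcritical, and none when it would exceed the critical value. For large samples of any shape this gives the classical value $\frac{\sqrt5}{3}H_c$, divided by the geometric field enhancement factor.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth, bounded, simply connected domain with connected boundary. Let $A_e$ be a smooth divergence-free field on $\mathbb R^3$ such that $H=\operatorname{curl}A_e$ does not vanish identically in $\Omega$. The Ginzburg–Landau energy in the applied field $h_{\rm ex}H$ is
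$$GL_\varepsilon(u,A)=\frac12\int_\Omega |(\nabla-iA)u|^2+\frac{(1-|u|^2)^2}{2\varepsilon^2}+\frac12\int_{\mathbb R^3}|\operatorname{curl}A-h_{\rm ex}H|^2 .$$
The vortex-free state stops being a global minimizer at fields of order $|\log\varepsilon|$. It should remain stable up to the much larger *superheating field*. For a half-space, Galaiko [G], Kramer [K] and Chapman [C] formally derived the value $\sqrt{5/18}\,\varepsilon^{-1}=\frac{\sqrt5}{3}H_c$, where $H_c=1/(\sqrt2\,\varepsilon)$.

### 1.1. Previous results

**Three dimensions.** Román [R1] constructed a vortex-free local minimizer for $h_{\rm ex}=o(\varepsilon^{-1/3})$. His recent paper [R2] records this as the known range and states that the order $\varepsilon^{-1}$ is expected. It treats pinned samples, proving existence for $h_{\rm ex}\le\varepsilon^{-\alpha}$ with $\alpha<1/4$, and uniqueness for $\alpha<1$ under a smallness assumption on the free energy. These papers allow less regular data than we do.

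Monneau [M] and Bates and Pan [BP] studied the formal $\varepsilon=0$ system with the tangential magnetic field *prescribed* on $\partial\Omega$. The constant $\sqrt{5/18}$ appears in [BP]. Pan [P] proved existence and convergence as $\varepsilon\to0$ for the corresponding boundary value problem. For the full system, which is coupled to the exterior field, his existence result is subject to a solvability condition.

**Two dimensions.** Serfaty [S] constructed the stable vortex-free branch and proved uniqueness by a convexity argument on $\{|u|\ge3/4\}$. Díaz-Vera and Román [DR] extended this to pinned samples. Bonnet, Chapman and Monneau [BCM] proved existence, local minimality and convergence below a critical multiple of $\varepsilon^{-1}$, and uniqueness under a convexity condition. I know of no proof, for general domains in either dimension, that stable states cease to exist beyond the critical value.

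### 1.2. Results

Put $\lambda=\varepsilon h_{\rm ex}$ and $G(u,A)=\varepsilon^2GL_\varepsilon(u,A/\varepsilon)$. Thus
$$G(u,A)=\frac12\int_\Omega|(\varepsilon\nabla-iA)u|^2+\frac12(1-|u|^2)^2+\frac12\int_{\mathbb R^3}|\operatorname{curl}A-\lambda H|^2 .$$
We fix the gauge by taking $u\in H^1(\Omega,\mathbb C)$ and $A\in\lambda A_e+\mathcal H$, where
$$\mathcal H=\{B\in L^6(\mathbb R^3,\mathbb R^3):\nabla B\in L^2,\ \operatorname{div}B=0\},\qquad (B,B')_{\mathcal H}=\int_{\mathbb R^3}\operatorname{curl}B\cdot\operatorname{curl}B'.$$
We identify configurations that differ by a constant phase.

**Definition.** A critical point is *stable* if its second variation is nonnegative. A *Meissner state* is a stable critical point with $u\neq0$ on $\overline\Omega$. It is *strong* if $|u|^2\ge1/2$. Let $H_{\rm sh}$ be the infimum of the $h_{\rm ex}\ge0$ for which there is no Meissner state. Define $H^{\rm s}_{\rm sh}\le H_{\rm sh}$ in the same way with strong Meissner states.

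**Theorem A (order of the superheating field).** There is $C=C(\Omega,A_e)$ such that, for small $\varepsilon$,
$$C^{-1}\varepsilon^{-1}\le H^{\rm s}_{\rm sh}\le H_{\rm sh}\le C\varepsilon^{-1}.$$
Moreover, there is no Meissner state when $C\varepsilon^{-1}\le h_{\rm ex}\le C^{-1}\varepsilon^{-2}$.

The sharp result involves a limit problem. Define the Hilbert space
$$\mathcal P=\{(P,B):B\in\mathcal H,\ P=B|_\Omega-\nabla\theta,\ \theta\in H^1(\Omega)\}\subset L^2(\Omega,\mathbb R^3)\times\mathcal H .$$
Let $j(Q)=(1-|Q|^2)Q$ and $k_c=1/\sqrt3$. The limit problem asks for $(Q,A)$ with $(Q-\lambda A_e,A-\lambda A_e)\in\mathcal P$ and
$$\int_\Omega j(Q)\cdot P+(A-\lambda A_e,B)_{\mathcal H}=0\qquad\text{for all }(P,B)\in\mathcal P.\tag{L}$$
Call $\lambda\geq 0$ *admissible* if (L) has a solution with $|Q|\le k_c$. Such a solution is unique (Section 4), and we denote it by $(Q_\lambda,A_\lambda)$. Call $\lambda$ *subcritical* if moreover $\|Q_\lambda\|_\infty<k_c$.

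For a configuration without zeros we write
$$u=fe^{i\varphi/\varepsilon},\quad f>0,\qquad Q=A-\nabla\varphi .$$

**Theorem B (depairing criterion).**

1. Let $I$ be a compact set of subcritical values. For small $\varepsilon$ and every $\lambda\in I$ there is exactly one strong Meissner state. It is a strict local minimizer, depends continuously on $\lambda$, and satisfies
$$\|f^2-(1-|Q_\lambda|^2)\|_\infty+\|Q-Q_\lambda\|_\infty\le C_I\,\varepsilon^{1/2}.$$
2. Suppose strong Meissner states exist for $\varepsilon_n\to0$ and $\lambda_n\to\lambda$. Then $\lambda$ is admissible, and $(f_n^2,Q_n)\to(1-|Q_\lambda|^2,Q_\lambda)$ in measure.

Neither part assumes an energy bound or a bound on $Q$.

Let $\lambda_-$ be the infimum of the non-subcritical values, and $\lambda_+$ the infimum of the non-admissible values.

**Theorem C (the constant).** We have
$$0<\lambda_-\le\liminf_{\varepsilon\to0}\varepsilon H^{\rm s}_{\rm sh}\le\limsup_{\varepsilon\to0}\varepsilon H^{\rm s}_{\rm sh}\le\lambda_+<\infty.\tag{1}$$
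Suppose in addition that the field is uniform: $H=e_3$ and $A_e=\frac12e_3\times x$.

1. If $\Omega$ is invariant under rotations about the $x_3$-axis, then $\lambda_-=\lambda_+$. Hence $\varepsilon H^{\rm s}_{\rm sh}$ converges.
2. For general $\Omega$, let $\Phi$ be harmonic outside $\Omega$, with zero Neumann data and $\Phi-x_3\to0$ at infinity. Let $N=\max_{\partial\Omega}|\nabla\Phi|$; for a ball, $N=3/2$. Then
$$\lim_{L\to\infty}\lambda_-(L\Omega)=\lim_{L\to\infty}\lambda_+(L\Omega)=\frac1N\sqrt{\frac5{18}} .$$

The sharp upper bound is proved for strong states. For arbitrary zero-free states our upper bound is that of Theorem A. We do not decide existence when $\|Q_\lambda\|_\infty=k_c$, nor whether $\lambda_-=\lambda_+$ for every fixed domain.

### 1.3. Method

We start from the idea used in [DR]: divide by a positive reference solution, following Lassoued and Mironescu [LM], and exploit convexity in the modulus and the gauge-invariant velocity. In [DR] the reference profile comes from pinning. Here it comes from the Meissner current, which at fields of order $\varepsilon^{-1}$ depletes the density by an amount of order one.

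A convexity argument needs both competing states to lie in the region of convexity. The main new ingredient, Lemma 1, needs this only for the reference state and uses stability for the other one. It gives uniqueness. Applied to Young measures, it also gives nonexistence. Combining a stability inequality with a suitably tested equation is a familiar device for scalar problems, going back to [CR].

## 2. Preliminaries

Unlabelled integrals are over $\Omega$, and $\|\cdot\|$ is the $L^2$ norm. By the maximum principle and elliptic regularity, critical points satisfy $|u|\le1$ and $u\in C^1(\overline\Omega)$, and $A$ is continuous. For zero-free $u$ the Euler–Lagrange equations are
$$-\varepsilon^2\Delta f+(f^2+|Q|^2-1)f=0\ \text{ in }\Omega,\qquad\partial_nf=0\ \text{ on }\partial\Omega,\tag{2}$$
$$\int f^2Q\cdot P+(A-\lambda A_e,B)_{\mathcal H}=0\qquad\text{for all }(P,B)\in\mathcal P.\tag{3}$$

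Suppose that $J\in L^2(\Omega)$ and $B_0\in\mathcal H$ satisfy $\int J\cdot P+(B_0,B)_{\mathcal H}=0$ on $\mathcal P$. Taking $B=0$ shows that $1_\Omega J$ is divergence-free in $\mathbb R^3$. Hence $B_0$ is the Newtonian potential of $-1_\Omega J$, and
$$\Delta B_0=1_\Omega J,\qquad\|B_0\|_{\mathcal H}+\|B_0\|_{H^2(\Omega)}\le C\|J\|.\tag{4}$$
Testing (2) with $f$, and then using (4) and Sobolev embedding, gives
$$\int\varepsilon^2|\nabla f|^2+f^2|Q|^2\le\frac{|\Omega|}4,\qquad\|A-\lambda A_e\|_{\mathcal H}+\|A-\lambda A_e\|_{C^{1/2}(\overline\Omega)}\le C(\Omega).\tag{5}$$

The second variation in the direction $(u(\zeta+i\theta/\varepsilon),B)$, with $P=B-\nabla\theta$, is
$$\mathcal S(\zeta,P,B)=\int\varepsilon^2f^2|\nabla\zeta|^2+2f^4\zeta^2+4f^2\zeta\,Q\cdot P+f^2|P|^2\ +\ \|B\|_{\mathcal H}^2.\tag{6}$$
To see this, differentiate $G$ twice along $((1+\tau\zeta)f,\ Q+\tau P,\ A+\tau B)$ and subtract (2) tested with $f\zeta^2$. By density, (6) holds for all real $\zeta,\theta\in H^1(\Omega)$.

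## 3. A comparison inequality and uniqueness

Define a $C^1$ function on $[1/2,\infty)$ by
$$\omega(t)=\begin{cases}(t-1)-2(t-1)^2,&1/2\le t\le1,\\ 1-1/t,&t\ge1.\end{cases}$$

**Lemma 1.**

(i) For $t\ge1/2$ we have $\Theta(t):=1+1/t-(t\omega'(t))^2>0$.

(ii) Let $f,f_0>0$ and $Q,Q_0\in\mathbb R^3$ satisfy $2|Q_0|^2\le f_0^2$ and $t:=f^2/f_0^2\ge1/2$. Put
$$P=Q-Q_0,\qquad\zeta=\tfrac12\omega(t),\qquad z=f^2+|Q|^2-f_0^2-|Q_0|^2,$$
$$\Pi=(f^2-f_0^2)z+2(f^2Q-f_0^2Q_0)\cdot P-\big(2f^4\zeta^2+4f^2\zeta\,Q\cdot P+f^2|P|^2\big).$$
Then $\Pi\ge0$. If $\Pi=0$, then $z=|P|^2$.

*Proof.* (i) For $t\ge1$ we have $t\omega'=1/t$, so $\Theta\ge1$. For $1/2\le t\le1$, put $y=t\omega'=t(5-4t)$. Then $0<y+1\le41/16$. By the arithmetic–geometric mean inequality,
$$0\le t(y-1)=\tfrac1{21}(3t)(7-7t)(4t-1)\le\tfrac8{21}.$$
Thus $t(y^2-1)\le41/42<1$, which is the claim.

(ii) Put $d=t-1$, $q=Q_0\cdot P/f_0^2$ and $p=|P|^2/f_0^2$. Then $p\ge2q^2$ and $z=f_0^2(d+2q+p)$. Write $\sigma=t\omega(t)=d-e$, so that
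$$e=0\quad(d\ge0),\qquad e=d^2(1+2d)\ge0\quad(-\tfrac12\le d\le0).$$
Expanding,
$$\begin{aligned}\Pi/f_0^4&=d(d+2q+p)+2(dq+tp)-\big(\tfrac12\sigma^2+2\sigma(q+p)+tp\big)\\&=\tfrac12U+2q(d+e)+p(1+2e),\qquad\text{where } U=d^2+2de-e^2.\end{aligned}$$
Using $p\ge2q^2$ and completing the square,
$$2(1+2e)\,\Pi/f_0^4\ \ge\ \big(2q(1+2e)+d+e\big)^2+2e(U-e).$$
For $-\frac12\le d<0$ we have $U-e=d^4\big(4-(1+2d)^2\big)>0$. Hence $\Pi\ge0$ in all cases. Equality forces $e=0$ and $d+2q=0$, and then $z=f_0^2p=|P|^2$. ∎

**Proposition 2.** Let $\varepsilon>0$ and $\lambda$ be arbitrary. Let $(u_0,A_0)$ be a zero-free critical point with $2|Q_0|^2\le f_0^2$. Then every stable critical point $(u,A)$ with $|u|^2\ge\frac12|u_0|^2$ coincides with $(u_0,A_0)$.

*Proof.* Use the notation of Lemma 1 pointwise. Put $w=f/f_0$ and $B=A-A_0$, so that $(P,B)\in\mathcal P$.

Test (2) for $f$ with $f_0\psi$, test (2) for $f_0$ with $f\psi$, and subtract. This gives the Lassoued–Mironescu equation for the quotient:
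$$\int\varepsilon^2f_0^2\nabla w\cdot\nabla\psi+f_0^2\,w\,z\,\psi=0\qquad\text{for all }\psi\in H^1(\Omega).\tag{7}$$
Take $\psi=w-1/w$. Also subtract the two versions of (3), tested with $(P,B)$. We obtain
$$\int\varepsilon^2f_0^2(1+1/t)|\nabla w|^2+(f^2-f_0^2)z=0,\qquad\int(f^2Q-f_0^2Q_0)\cdot P+\|B\|_{\mathcal H}^2=0.$$
For $\zeta=\omega(w^2)/2$ we have $f^2|\nabla\zeta|^2=f_0^2(t\omega')^2|\nabla w|^2$. Add the first identity and twice the second to $-\mathcal S(\zeta,P,B)\le0$. The result is
$$\int\varepsilon^2f_0^2\,\Theta(t)|\nabla w|^2+\Pi\ +\ \|B\|^2_{\mathcal H}\le0 .$$
By Lemma 1, $w$ is constant, $B=0$ and $z=|P|^2$. Now (7) gives $z=0$. Hence $P=0$ and $f=f_0$. ∎

## 4. The limit problem

For $0<k\le k_c$, define an odd $C^{1,1}$ function $\gamma_k$ by
$$\gamma_k(a)=a-a^3\quad(0\le a\le k),\qquad\gamma_k'(a)=\min\{1,\ 1-3k^2+a-k\}\quad(a\ge k).$$
Put $\Gamma_k(a)=\int_0^a\gamma_k$ and $j_k(Q)=\gamma_k(|Q|)Q/|Q|$. The map $j_k$ is Lipschitz and equals $j$ on $\{|Q|\le k\}$. It is the gradient of $\Gamma_k(|Q|)$, which is strictly convex and comparable to $|Q|^2$. If $k<k_c$, then $Dj_k\ge c_k>0$.

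Let $(\mathrm L_k)$ be problem (L) with $j_k$ in place of $j$. It has exactly one solution, the minimizer of
$$\int\Gamma_k(|Q|)+\tfrac12\|A-\lambda A_e\|_{\mathcal H}^2.$$
Taking $k=k_c$ shows that (L) has at most one solution with $|Q|\le k_c$.

Write $D_r$ for balls of radius $r$ with a common centre in $\overline\Omega$.

**Lemma 3.** Let $k<k_c$, and let $(Q,A)$ solve $(\mathrm L_k)$. Suppose that
$$\|Q\|_{L^2(\Omega\cap D_2)}+\|\operatorname{curl}A\|_{L^2(D_2)}+\lambda\|\operatorname{curl}H\|_{L^2(D_2)}\le M.$$
Then $\|Q\|_{C^\alpha(\overline\Omega\cap D_1)}\le C$. The constants $\alpha>0$ and $C$ depend only on $k$, $M$ and $\Omega$, and are uniform over the dilates $L\Omega$ with $L\ge1$.

*Proof.* Let $A'$ be the Coulomb gauge of $A$ on $D_2$, so that $\|A'\|_{H^1(D_2)}\le CM$. Since $\Delta A'=1_\Omega j_k(Q)-\lambda\operatorname{curl}H$, the field $A'$ is bounded in $H^2(D_{3/2})\subset W^{1,6}(D_{3/2})$.

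Write $Q=A'-\nabla\varphi'$. The scalar $\varphi'$ solves the uniformly elliptic conormal problem
$$\operatorname{div}j_k(A'-\nabla\varphi')=0,\qquad j_k(A'-\nabla\varphi')\cdot n=0\ \text{ on }\partial\Omega.\tag{8}$$
The conclusion is the classical local $C^{1,\alpha}$ estimate for such problems [LU, Chapters 4 and 10].

We recall why it applies. After flattening the boundary, difference quotients give $\varphi'\in H^2\subset W^{1,6}$. Each tangential derivative then solves a linear uniformly elliptic conormal problem whose right side is the divergence of an $L^6$ field. Since $6>3$, the De Giorgi–Nash and Caccioppoli estimates bound its Dirichlet integral on balls of radius $r$ by $Cr^{1+2\alpha}$. The equation gives the same bound for the second normal derivative, and Morrey's lemma concludes. ∎

**Lemma 4.** The subcritical set contains $0$ and is open in $[0,\infty)$. On this set, $\lambda\mapsto Q_\lambda$ is continuous into $C^m(\overline\Omega)$ for every $m$, and $Q_\lambda\cdot n=0$ on $\partial\Omega$. The admissible set is bounded.

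*Proof.* For $\lambda=0$ the solution is zero. Given a subcritical $\lambda_0$, fix $k$ with $\|Q_{\lambda_0}\|_\infty<k<k_c$. By strong monotonicity, the solution of $(\mathrm L_k)$ is Lipschitz in $\lambda$ with values in $L^2$. By Lemma 3 it is locally bounded in $C^\alpha$, and so it is continuous into $L^\infty$. For $\lambda$ near $\lambda_0$ it therefore satisfies $|Q|<k$ and solves (L).

Suppose that $Q_\lambda\in C^{m,\alpha}(\overline\Omega)$. The Newtonian potential maps $C^{m,\alpha}(\overline\Omega)$ to $C^{m+2,\alpha}(\overline\Omega)$, so $A_\lambda\in C^{m+2,\alpha}(\overline\Omega)$. Schauder estimates for difference quotients of (8) then give $Q_\lambda\in C^{m+1,\alpha}(\overline\Omega)$. These bounds are locally uniform in $\lambda$, and continuity follows by interpolation. The conormal condition gives $Q_\lambda\cdot n=0$.

Finally, for admissible $\lambda$, (4) bounds $\|A_\lambda-\lambda A_e\|_{\mathcal H}$ independently of $\lambda$. Thus $\lambda H=\operatorname{curl}Q_\lambda-\operatorname{curl}(A_\lambda-\lambda A_e)$ is bounded in $H^{-1}(\Omega)$. This bounds $\lambda$. ∎

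## 5. Existence: proof of Theorem B(1)

Fix $\lambda\in I$. In this section write $(Q_0,A_0)$ for $(Q_\lambda,A_\lambda)$, and put $f_0=(1-|Q_0|^2)^{1/2}$. By Lemma 4, all constants below are uniform on $I$, and
$$f_0^2-2|Q_0|^2\ge c>0,\qquad f_0^2>2/3.\tag{9}$$

**Step 1: a boundary layer.** Let $s$ be the distance to $\partial\Omega$, and let $n=\nabla s$ near $\partial\Omega$. Choose a smooth function $b$, supported in a thin collar, with $b=\partial_nf_0/(\sqrt2f_0)$ and $\partial_nb=0$ on $\partial\Omega$. Put
$$\ell=\varepsilon\,b\,e^{-\sqrt2f_0s/\varepsilon}.$$
(A similar correction is used for superfluid flow past an obstacle in [LW].) Then $\partial_n(f_0+\ell)=0$ on $\partial\Omega$, and $|\nabla^i\ell|\le C\varepsilon^{1-i}e^{-s/\varepsilon}$ for $i\le2$. Define
$$R_1=-\varepsilon^2\Delta(f_0+\ell)+2f_0^2\ell,\qquad R_2=2f_0\ell\,Q_0 .$$
We have $|\nabla(f_0s)|^2=f_0^2+O(s)$. Since $Q_0\cdot n=0$ on $\partial\Omega$, the function $Q_0\cdot\nabla(f_0s)$ is $s$ times a smooth function. Therefore
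$$|R_1|\le C\varepsilon^2,\qquad|R_2|+|\operatorname{div}R_2|\le C\varepsilon e^{-s/\varepsilon},\qquad|\nabla\operatorname{div}R_2|\le C,\qquad R_2\cdot n|_{\partial\Omega}=0.\tag{10}$$

The trace inequality on the level sets of $s$ gives $\int e^{-s/\varepsilon}|v|\le C\varepsilon\|v\|_{H^1}$. For $P=B-\nabla\theta$ with $\theta$ of mean zero, it follows that
$$\Big|\int R_2\cdot P\Big|=\Big|\int R_2\cdot B+\theta\operatorname{div}R_2\Big|\le C\varepsilon^2(\|P\|+\|B\|_{\mathcal H}).\tag{11}$$

**Step 2: the linear problem.** Given $F$ and $K$, let $T(F,K)=(g,P,B)\in H^1(\Omega)\times\mathcal P$ solve
$$-\varepsilon^2\Delta g+2f_0^2g+2f_0Q_0\cdot P=F,\qquad\partial_ng=0,$$
$$\int(f_0^2P+2f_0gQ_0-K)\cdot P'+(B,B')_{\mathcal H}=0\qquad\text{for all }(P',B')\in\mathcal P.$$
By (9), the form $2f_0^2g^2+4f_0g\,Q_0\cdot P+f_0^2|P|^2$ is uniformly positive definite. The Lax–Milgram theorem gives a unique solution, and
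$$E:=\|g\|+\|P\|+\|B\|_{\mathcal H}\le C(\|F\|+\|K\|_{\mathcal P'}).$$
Here $\|K\|_{\mathcal P'}$ is the norm of the functional $(P,B)\mapsto\int K\cdot P$.

Neumann regularity and (4) give
$$\varepsilon^2\|g\|_{H^2}\le C(\|F\|+E),\qquad\|B\|_{H^2(\Omega)}\le C(E+\|K\|).$$
Write $P=B-\nabla\theta$ and $V=f_0^2B+2f_0gQ_0-K$. Then $\operatorname{div}(f_0^2\nabla\theta)=\operatorname{div}V$ in $\Omega$, and $f_0^2\partial_n\theta=V\cdot n$ on $\partial\Omega$. Hence
$$\|\nabla\theta\|_{H^2}\le C\big(\|B\|_{H^2(\Omega)}+\|g\|_{H^2}+\|\operatorname{div}K\|_{H^1}+\|K\cdot n\|_{H^{3/2}(\partial\Omega)}\big).$$

Set $\|v\|_*=\|v\|+\varepsilon^2\|v\|_{H^2}$ and $\|(g,P,B)\|_X=\|g\|_*+\|P\|_*+\|B\|_{\mathcal H}$. We have shown that
$$\|T(F,K)\|_X\le C\Big(\|F\|+\|K\|_{\mathcal P'}+\varepsilon^2\big(\|K\|+\|\operatorname{div}K\|_{H^1}+\|K\cdot n\|_{H^{3/2}}\big)\Big).$$
In particular, using (10) and (11) for the second estimate,
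$$\|T(F,K)\|_X\le C(\|F\|_*+\|K\|_*),\qquad\|T(R_1,R_2)\|_X\le C\varepsilon^2.\tag{12}$$

**Step 3: contraction.** We seek $f=f_0+\ell+g$, $Q=Q_0+P$ and $A=A_0+B$. Equations (2) and (3) become
$$(g,P,B)=-T\big(R_1+N_1(\ell+g,P),\ R_2+N_2(\ell+g,P)\big).\tag{13}$$
Here $N_1$ and $N_2$ are polynomials containing only quadratic and cubic terms, with smooth coefficients independent of $\varepsilon$.

The Gagliardo–Nirenberg inequality gives
$$\|v\|_\infty\le C\|v\|^{1/4}\|v\|_{H^2}^{3/4}\le C\varepsilon^{-3/2}\|v\|_*.$$
We also have $\|vv'\|_{H^2}\le C(\|v\|_\infty\|v'\|_{H^2}+\|v'\|_\infty\|v\|_{H^2})$ and $\varepsilon\|\nabla v\|\le C\|v\|_*$. Consequently
$$\|vv'\|_*\le C\varepsilon^{-3/2}\|v\|_*\|v'\|_*,\qquad\|\ell v\|_*\le C\varepsilon\|v\|_*,\qquad\|N_i(\ell,0)\|_*\le C\varepsilon^2 .$$

By (12), the right side of (13) has norm at most $C_0\varepsilon^2$ at the origin. On the ball of radius $2C_0\varepsilon^2$ in $X$, its Lipschitz constant is $O(\varepsilon^{1/2})$. It therefore has a fixed point in this ball, depending continuously on $\lambda$. The fixed point satisfies
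$$\|f-f_0\|_\infty+\|Q-Q_0\|_\infty\le C\varepsilon^{1/2}.$$
Writing $Q=A-\nabla\varphi$, we obtain a critical point $(fe^{i\varphi/\varepsilon},A)$.

**Step 4: minimality and uniqueness.** By (9), for small $\varepsilon$ we have $f^2\geq1/2$ and $f^2-2|Q|^2\ge c/2$. Then (6) gives
$$\mathcal S\ge c_\varepsilon\big(\|\zeta\|_{H^1}^2+\|\nabla\theta\|^2+\|B\|_{\mathcal H}^2\big).$$
So the Hessian is coercive transversally to the constant phase rotations. Since $G$ is smooth on $H^1\times(\lambda A_e+\mathcal H)$, the solution is a strict local minimizer modulo these rotations.

Any strong Meissner state has $|u|^2\ge\frac12\ge\frac12f^2$. By Proposition 2, it coincides with the one just constructed. ∎

## 6. Necessity: proof of Theorem B(2)

**Step 1: compactness.** By (5), $Q_n$ is bounded in $L^2$. Along a subsequence, $A_n\to A$ uniformly on $\overline\Omega$, and $A_n-\lambda_nA_e$ converges weakly in $\mathcal H$.

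The order parameter satisfies $|u_n|\le1$ and
$$\varepsilon_n^2\Delta u_n=2i\varepsilon_nA_n\cdot\nabla u_n+(|A_n|^2+|u_n|^2-1)u_n.$$
Interior estimates on balls of radius $\varepsilon_n$ give $\varepsilon_n|\nabla u_n|\le C$ at distance at least $\varepsilon_n$ from $\partial\Omega$. Since $f_n^2\geq1/2$, the fields $Z_n=\varepsilon_n\nabla f_n$, $\nabla\varphi_n$ and $Q_n$ are uniformly bounded there.

Normalize $\varphi_n$ to have mean zero. Along a further subsequence, $\varphi_n\to\varphi$ weakly in $H^1$ and locally uniformly, and $(f_n,Q_n,Z_n)$ generates a Young measure $(\mu_x)$. This means that the $\mu_x$ are probability measures on a fixed compact subset of $[2^{-1/2},1]\times\mathbb R^3\times\mathbb R^3$, and that for every continuous $\Psi$,
$$\Psi(f_n,Q_n,Z_n)\rightharpoonup\langle\Psi\rangle:=\int\Psi(f,Q,Z)\,d\mu_x\quad\text{weakly-}*\text{ in }L^\infty_{\rm loc}(\Omega).$$
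Put $\bar Q=\langle Q\rangle=A-\nabla\varphi$. Note that $\nabla(\varphi-\varphi_n)=Q_n-\bar Q+o(1)$ uniformly.

**Step 2: three relations.** For almost every $x$, all $Y,S\in C^1([2^{-1/2},1])$ and all $\xi\in\mathbb R^3$, we claim that
$$\big\langle Y'(f)|Z|^2+Y(f)f(f^2+|Q|^2-1)\big\rangle=0,\tag{14}$$
$$\big\langle f^2Q\cdot(Q-\bar Q)\big\rangle=0,\tag{15}$$
$$\big\langle f^2S'(f)^2|Z|^2+2f^4S(f)^2+4f^2S(f)\,Q\cdot P+f^2|P|^2\big\rangle\ge0,\quad\text{where }P=Q-\bar Q+\xi.\tag{16}$$
By separability it suffices to treat fixed $Y$, $S$ and $\xi$. Let $\eta\in C_c^\infty(\Omega)$.

For (14), test (2) with $\eta Y(f_n)$. For (15), test $\operatorname{div}(f_n^2Q_n)=0$ with $\eta(\varphi-\varphi_n)$. In both cases the terms containing $\nabla\eta$ tend to zero.

For (16) we use a long-wave perturbation of Eckhaus type. For $m\geq1$ put
$$\chi=\eta\cos(m\,\xi\cdot x),\qquad\psi=m^{-1}\eta\sin(m\,\xi\cdot x).$$
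Apply $\mathcal S\ge0$ with $\zeta=\chi S(f_n)$, $B=0$ and $P_n=\nabla\big(\chi(\varphi-\varphi_n)+\psi\big)$. As $n\to\infty$ with $m$ fixed,
$$\varepsilon_n\nabla\zeta=\chi S'(f_n)Z_n+o(1),\qquad P_n=\chi(Q_n-\bar Q+\xi)+O(1/m)+o(1).$$
If $W(x)$ denotes the left side of (16), we obtain $\int\chi^2W\ge-C/m$. Letting $m\to\infty$ gives $\int\eta^2W\ge0$. This proves (16).

**Step 3: the Young measure is a point mass.** Fix $x$ at which (14)–(16) hold. Put $\bar\rho=\langle f^2\rangle$ and $\bar J=\langle f^2Q\rangle$.

Taking $Y=f$ in (14) gives $\langle f^2|Q|^2\rangle\le\langle f^2-f^4\rangle\le\bar\rho(1-\bar\rho)$. By the Cauchy–Schwarz inequality,
$$|\bar J|^2\le\bar\rho^{\,2}(1-\bar\rho)\le4/27.$$

Let $Q_0$ be the projection of $\bar Q$ onto the ball $\{|Q|\le k_c\}$, and put $f_0^2=1-|Q_0|^2$. If $\bar Q\ne Q_0$, then $j(Q_0)$ has length $\sqrt{4/27}$ and points in the direction of $\bar Q-Q_0$. So in all cases, by (15),
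$$\big\langle(f^2Q-f_0^2Q_0)\cdot(Q-Q_0)\big\rangle=(\bar J-j(Q_0))\cdot(\bar Q-Q_0)\le0.\tag{17}$$

Lemma 1 applies on the support of $\mu_x$, because $2|Q_0|^2\le f_0^2\le1$ and $f^2\ge1/2$. Here $z=f^2+|Q|^2-1$. Choose
$$Y=f-f_0^2/f,\qquad S=\tfrac12\omega(f^2/f_0^2),\qquad\xi=\bar Q-Q_0.$$
Then $Y'=1+1/t$, $fS'=t\omega'(t)$ and $P=Q-Q_0$. Add (14) to twice (17) and subtract (16):
$$\big\langle\Theta(t)|Z|^2+\Pi\big\rangle\le0 .$$
Hence $Z=0$ and $z=|Q-Q_0|^2$, $\mu_x$-almost everywhere.

Now (14) with $Y=1/f$ gives $\langle z\rangle=0$. It follows that $Q=Q_0$ and $f=f_0$, $\mu_x$-almost everywhere.

**Step 4: conclusion.** We have shown that $|\bar Q|\le k_c$ and that $(f_n^2,Q_n)\to(1-|\bar Q|^2,\bar Q)$ in measure. By (5), $f_n^2Q_n\rightharpoonup j(\bar Q)$ in $L^2(\Omega)$. Passing to the limit in (3) shows that $(\bar Q,A)$ solves (L). Thus $\lambda$ is admissible and $\bar Q=Q_\lambda$. Since the limit is unique, the whole sequence converges. ∎

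Theorem B and Lemma 4 now give (1).

## 7. Proof of Theorem A

The lower bound follows from (1), and the upper bound follows from the last assertion of the theorem. Suppose that this assertion fails for every $C$. Then there are Meissner states $(u_n,A_n)$ with
$$\lambda_n\to\infty,\qquad\varepsilon_n\lambda_n\to0 .$$
No lower bound on $|u_n|$ is assumed.

**A segment with a large phase change.** Since $H\not\equiv0$ in $\Omega$, there is a closed polygon in $\Omega$ along which $\oint A_e\ne0$. The phase $\varphi_n$ is single-valued, so (5) gives
$$\oint Q_n=\oint A_n=\lambda_n\oint A_e+O(1).$$
Divide the polygon into $O(1/\varepsilon_n)$ segments of length at most $\varepsilon_n$. On one of them, with an endpoint $x_n$, the line integral of $Q_n/\varepsilon_n$ tends to infinity in absolute value.

**Blow-up.** Put
$$v_n(y)=u_n(x_n+\varepsilon_ny)\,e^{-iA_n(x_n)\cdot y},\qquad a_n(y)=A_n(x_n+\varepsilon_ny)-A_n(x_n).$$
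By (5) and $\varepsilon_n\lambda_n\to0$, we have $a_n\to0$ locally uniformly. Also $|v_n|\le1$, $\operatorname{div}a_n=0$, and
$$-(\nabla-ia_n)^2v_n=(1-|v_n|^2)v_n,$$
$$\Delta a_n=\varepsilon_n^2\Big(\lambda_n(\Delta A_e)(x_n+\varepsilon_ny)-\operatorname{Im}\big(\bar v_n(\nabla-ia_n)v_n\big)\Big).$$
By elliptic bootstrapping, a subsequence of $v_n$ converges in $C^\infty_{\rm loc}(\mathbb R^3)$ to a solution of $-\Delta v=(1-|v|^2)v$. Such a solution is real-analytic.

If $v\equiv0$, stability would pass to the limit and give $\int_{\mathbb R^3}|\nabla\eta|^2-\eta^2\ge0$ for all $\eta\in C_c^\infty(\mathbb R^3)$. This is false, so we may fix $y_0$ with $v(y_0)\neq0$.

**Contradiction.** The phase $\vartheta_n$ of $v_n$ satisfies $\nabla\vartheta_n=a_n-Q_n(x_n+\varepsilon_n\,\cdot)$. By the choice of $x_n$, its oscillation on the closed unit ball tends to infinity. Along a subsequence there are therefore points $y_n\to y_\infty$ with $|\vartheta_n(y_n)-\vartheta_n(y_0)|\to\infty$.

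Consider $g_n(\tau)=v_n(y_0+\tau(y_n-y_0))$ on $[0,1]$. These functions converge smoothly to an analytic function $g$ with $g(0)\neq0$. The number of zeros of $\operatorname{Re}g_n$ tends to infinity. Along a subsequence, unboundedly many of these zeros lie in intervals shrinking to a single point. By Rolle's theorem, $\operatorname{Re}g$ vanishes to infinite order at that point, so $\operatorname{Re}g\equiv0$. In the same way $\operatorname{Im}g\equiv0$. This contradicts $g(0)\ne0$. ∎

## 8. Proof of Theorem C

It remains to prove the two assertions about the uniform field.

### 8.1. Bodies of revolution

Take $k=k_c$ and write $\gamma=\gamma_k$. Problem $(\mathrm L_k)$ is invariant under rotations about the axis. For each reflection $R$ in a plane containing the axis, it is also invariant under $(A,\varphi)\mapsto(-RA\circ R,\,-\varphi\circ R)$.

By uniqueness, $\nabla\varphi=0$ and $A=a(r,x_3)e_\theta$ in cylindrical coordinates, with $Q=A$ in $\Omega$. The function $a$ is continuous and vanishes on the axis, and $a-\lambda r/2\to0$ at infinity. Off the axis,
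$$-\Delta a+a/r^2+1_\Omega\gamma(a)=0 .$$
For $\delta>0$, the function $(-a-\delta)_+$ has compact support away from the axis. Testing with it and letting $\delta\to0$ gives $a\ge0$.

Let $\lambda$ be admissible and $0\le\tau<1$. Let $\hat a$ be the solution for the value $\tau\lambda$. Since $0\le a\le k_c$ in $\Omega$, we have $\gamma(\tau a)\ge\tau\gamma(a)$ there. So $w=\hat a-\tau a$ satisfies
$$-\Delta w+w/r^2+1_\Omega\big(\gamma(\hat a)-\gamma(\tau a)\big)\le0 .$$
It vanishes on the axis and at infinity. Testing with $(w-\delta)_+$ gives $w\le0$.

Hence $0\le\hat a\le\tau k_c$ in $\Omega$. Every value below an admissible value is therefore subcritical, and $\lambda_-=\lambda_+$. ∎

### 8.2. Large samples

Write $\Omega_L=L\Omega$. Fix $k\le k_c$, and let $\lambda$ range over a bounded interval. The constants below do not depend on $L$ or $\lambda$.

**Step 1: the profile.** The map $F(\mathbf a)=\sqrt{2\Gamma_k(|\mathbf a|)}\,\mathbf a/|\mathbf a|$ is a $C^{2,1}$ diffeomorphism of $\mathbb R^3$. It equals $(1-|\mathbf a|^2/2)^{1/2}\mathbf a$ for $|\mathbf a|\le k$. For $y\in\partial\Omega$, with inner normal $n=n(y)$, define $\mathbf a(s,y)$ by
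$$\partial_s\mathbf a=-F(\mathbf a),\qquad F(\mathbf a(0,y))=\lambda\,n\times\nabla\Phi(y).$$
Then $|\mathbf a|$ is nonincreasing in $s$, and
$$\mathbf a\cdot n=0,\qquad\partial_s^2\mathbf a=j_k(\mathbf a),\qquad n\times\partial_s\mathbf a(0,y)=\lambda\nabla\Phi(y).$$
Since $DF(0)$ is the identity, $\mathbf a$, $\partial_s\mathbf a$ and their first derivatives are $O(e^{-cs})$. Moreover,
$$2\Gamma_k(\max|\mathbf a|)=\lambda^2N^2,\qquad2\Gamma_k(k)=k^2-\tfrac12k^4,\qquad k_c^2-\tfrac12k_c^4=\tfrac5{18}.\tag{18}$$

**Step 2: an approximate solution.** Near $\partial\Omega_L$, let $s$ be the distance to the boundary and $Ly$ the nearest boundary point. Then $\nabla s=n(y)$ and $|\nabla y|\le C/L$. Let $\chi=\chi(s/L)$ be a cutoff supported in the collar and equal to $1$ near $s=0$. Put
$$\tilde Q=\chi\,\mathbf a(s,y).$$

On $\partial\Omega_L$ we have $n\cdot\operatorname{curl}\tilde Q=L^{-1}\kappa(y)$, where $\kappa\in C^{1,1}(\partial\Omega)$ is the surface curl of $\mathbf a(0,\cdot)$. Let $\Phi_1$ be the decaying harmonic function outside $\Omega$ with $\partial_n\Phi_1=\kappa$. It is $C^2$ up to the boundary. Define
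$$\tilde H=\begin{cases}\chi\,\big(n\times\partial_s\mathbf a+L^{-1}e^{-s}\nabla\Phi_1(y)\big)&\text{in }\Omega_L,\\ (\lambda\nabla\Phi+L^{-1}\nabla\Phi_1)(x/L)&\text{outside }\Omega_L.\end{cases}$$
This field is continuous, it is curl-free outside $\Omega_L$, and $\tilde H-\lambda e_3\in L^2$. With $\tilde J=-\operatorname{curl}\tilde H$, integration by parts gives
$$\int_{\Omega_L}\tilde J\cdot P'+\int_{\mathbb R^3}(\tilde H-\lambda e_3)\cdot\operatorname{curl}B'=0\qquad\text{for all }(P',B')\in\mathcal P.\tag{19}$$

Consider the field equal to $\operatorname{curl}\tilde Q$ in $\Omega_L$ and to $\tilde H$ outside. By the choice of $\Phi_1$, its normal component is continuous, so it is divergence-free. It therefore equals $\operatorname{curl}\tilde A$ for some $\tilde A\in\lambda A_e+\mathcal H$. Since $\Omega_L$ is simply connected, $\tilde A-\tilde Q$ is a gradient there.

The errors $R=\tilde J-j_k(\tilde Q)$ and $R'=\tilde H-\operatorname{curl}\tilde A$ are supported in $\overline{\Omega_L}$. By Step 1 they are $O(L^{-1}e^{-cs})$. Hence
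$$\|R\|+\|R'\|\le C,\qquad\|R\|_{L^1}\le CL,\qquad\|R\|_\infty+\|R'\|_\infty\le C/L .$$

Let $(Q,A)$ solve $(\mathrm L_k)$ in $\Omega_L$, and put $(P,B)=(Q-\tilde Q,A-\tilde A)\in\mathcal P$. Subtracting (19) from $(\mathrm L_k)$ gives
$$\int_{\Omega_L}\big(j_k(Q)-j_k(\tilde Q)\big)\cdot P'+(B,B')_{\mathcal H}=\int_{\Omega_L}R\cdot P'+R'\cdot\operatorname{curl}B'.\tag{20}$$
In particular,
$$\int_{\Omega_L}\big(j_k(Q)-j_k(\tilde Q)\big)\cdot P+\tfrac12\|B\|_{\mathcal H}^2\le\int_{\Omega_L}|R||P|+C.\tag{21}$$

**Step 3: the upper bound.** Let $\lambda N>\sqrt{5/18}$ and take $k=k_c$. By (18), there is $\delta>0$ such that $|\tilde Q|\ge k_c+\delta$ on a set of volume at least $cL^2$.

Suppose that $\lambda$ is admissible for $\Omega_L$. Then $|Q|\le k_c$ and $|P|\le C$. By strict monotonicity of $j_k$, the left side of (21) is at least $c'L^2$. The right side is at most $CL$. This is impossible for large $L$, so
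$$\limsup_{L\to\infty}\lambda_+(\Omega_L)\le\sqrt{5/18}\,/N.$$

**Step 4: the lower bound.** Fix $\Lambda$ with $\Lambda N<\sqrt{5/18}$. Choose $k<k_c$ with $k^2-k^4/2>\Lambda^2N^2$. By (18), there is $\delta>0$ such that $|\tilde Q|\le k-\delta$ for all $\lambda\in[0,\Lambda]$.

It suffices to show that $\|P\|_\infty<\delta$ for large $L$, uniformly in $\lambda\in[0,\Lambda]$. Indeed, then $|Q|<k$, so all these $\lambda$ are subcritical.

Strong monotonicity and (21) give $\|P\|+\|B\|_{\mathcal H}\le C$. By Lemma 3, $P$ is uniformly bounded in $C^\alpha$.

Suppose that $|P(x_L)|\ge\delta$ along a sequence $L\to\infty$, and translate $x_L$ to the origin. Along a subsequence the domains converge to $\Omega_\infty$, which is a half-space or $\mathbb R^3$. The fields $\tilde Q$ and $P$ converge locally uniformly, and $B$ converges weakly in $\mathcal H$. Keep the same names for the limits.

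Then $P\in L^2(\Omega_\infty)$ is not identically zero, and $P=B-\nabla\theta$ in $\Omega_\infty$ for some $\theta$. Before the limit we have $\operatorname{curl}\operatorname{curl}B=-1_{\Omega_L}\big(j_k(Q)-j_k(\tilde Q)-R\big)+\operatorname{curl}R'$. Therefore
$$\operatorname{curl}\operatorname{curl}B=-1_{\Omega_\infty}\big(j_k(\tilde Q+P)-j_k(\tilde Q)\big)\quad\text{in }\mathbb R^3.\tag{22}$$

If $\Omega_\infty$ is a half-space, extend $\theta$ by even reflection. In both cases $\hat P=B-\nabla\theta$ belongs to $L^2(\mathbb R^3)+L^6(\mathbb R^3)$, and $\operatorname{curl}\hat P=\operatorname{curl}B$.

Test (22) with $\eta(x/r)\hat P$, where $\eta$ is a cutoff equal to $1$ on $\{|x|\le1\}$ and supported in $\{|x|\le2\}$. The term containing $\nabla\eta$ is at most
$$Cr^{-1}\|\hat P\|_{L^2(|x|<2r)}\,\|\operatorname{curl}B\|_{L^2(|x|>r)}\le C\|\operatorname{curl}B\|_{L^2(|x|>r)},$$
which tends to zero as $r\to\infty$. We obtain
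$$\|B\|_{\mathcal H}^2+\int_{\Omega_\infty}\big(j_k(\tilde Q+P)-j_k(\tilde Q)\big)\cdot P=0 .$$
Hence $P\equiv0$, a contradiction. Thus $\liminf_{L\to\infty}\lambda_-(\Omega_L)\ge\sqrt{5/18}\,/N$, which completes the proof. ∎
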